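\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[defn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spec}{\mathrm{Spec}}
\renewcommand{\d}{\mathrm{d}}

\title[Spectrally negative loops]{Spectrally negative loops on contact manifolds without negative loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every odd dimension at least five, we construct a closed contact manifold which has no negative loop of contactomorphisms, but which has a loop on which a spectral selector is negative. This answers a question of Arlove and Cant \cite{AC}.
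\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $Y^{2m+1}$ be a closed connected manifold with a contact form $\alpha$, and write $R_s$ for its Reeb flow. A contact isotopy $\varphi_t$, with $\varphi_0=\id$, is determined by its \emph{Hamiltonian} $h_t$, where
\[
h_t\circ\varphi_t=\alpha(\bd_t\varphi_t).
\]
The isotopy is called \emph{positive}, \emph{non-negative} or \emph{negative} according to the sign of $h_t$. A \emph{loop} is an isotopy parametrized by $t\in\R/\Z$.

We regard isotopies as elements of the universal cover $\widetilde{G}$ of the identity component of the contactomorphism group. In particular, $R_s$ also denotes the class of $t\mapsto R_{st}$, and loops are central elements. Following \cite{EP}, write $\varphi\le\psi$ if $\varphi^{-1}\psi$ has a non-negative representative. This relation is transitive and bi-invariant, and it holds whenever the Hamiltonian of $\varphi$ is at most that of $\psi$.

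A \emph{discriminant point} of $\varphi$ is a point $x$ with $\varphi_1(x)=x$ and $(\varphi_1^*\alpha)_x=\alpha_x$. The \emph{spectrum} $\Spec_R(\varphi)$ is the closed set of those $s\in\R$ for which $\varphi^{-1}R_s$ has a discriminant point with contractible trajectory. By a \emph{spectral selector} we mean a function $c_R:\widetilde{G}\to\R$ with the four properties in \cite[Theorem 2]{AC}:
\begin{enumerate}[label=(\roman*)]
\item $c_R(\varphi)\in\Spec_R(\varphi)$,
\item $c_R(\varphi\psi)\le c_R(\varphi)+c_R(\psi)$,
\item $\varphi\le\psi$ implies $c_R(\varphi)\le c_R(\psi)$,
\item $c_R(R_s)=s$.
\end{enumerate}

By (iii) and (iv), a selector is negative on every negative loop. Question 11 of \cite{AC} asks for a converse: if a loop $\varphi$ satisfies $c_R(\varphi)<0$ for a spectral selector $c_R$, must some power $\varphi^N$, $N\ge1$, be homotopic to a negative loop? We show that the answer is no, and that there may be no negative loop in any homotopy class.

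\begin{theorem}\label{thm:main}
Let $m\ge2$. There is a closed, simply connected, Weinstein fillable contact manifold $Y^{2m+1}$, and a loop $\varphi$ of contactomorphisms of $Y$, such that:
\begin{enumerate}[label=(\alph*)]
\item for every Reeb flow $R$ there is a spectral selector with $c_R(\varphi)<0$,
\item $Y$ has no negative loop of contactomorphisms.
\end{enumerate}
\end{theorem}

The manifold is a connected sum $\Sigma\#Y'$, where $\Sigma$ is the Brieskorn manifold described in \S\ref{sec:link}, and $\varphi$ is supported in the first summand.One may wonder whether the neck of a connected sum is already an obstruction to negative loops. It is not, as the next family of counterexamples shows. For these we can say exactly which of our loops have a negative power.

\begin{theorem}\label{thm:cone}
Let $m\ge2$ and $k\ge2$. The connected sum of $k$ copies of $\Sigma^{2m+1}$ has loops $\varphi_1,\dots,\varphi_k$ with disjoint supports such that:
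\begin{enumerate}[label=(\alph*)]
\item for every $i$ and every $R$ there is a spectral selector with $c_R(\varphi_i)<0$,
\item for $a\in\Z^k$, the loop $(\varphi_1^{a_1}\cdots\varphi_k^{a_k})^N$ is homotopic to a negative loop for some $N\ge1$ if and only if every $a_i$ is positive.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} is proved in \S\ref{sec:proof} and \S\ref{sec:construction}, and Theorem \ref{thm:cone} in \S\ref{sec:sums}.

\begin{remark}
The question arises from the Weinstein conjecture. In \cite{AFM} that conjecture is proved for manifolds with a positive loop. In \cite[Theorem 10]{AC} a non-autonomous version is deduced from the existence of a loop with $c_R(\varphi)<0$. Theorem \ref{thm:main} shows that the second hypothesis does not imply the first.
\end{remark}

\begin{remark}
Selectors with some of the properties (i)--(iv) are constructed in \cite{AFM}, \cite{AA} and \cite{AAS}. Those of \cite{AA} are defined by the order $\le$, so for them a negative value does produce a negative loop. Selectors with all four properties are constructed in \cite{AC} on hypertight manifolds. Ours are assembled from the spectral invariants of \cite{Can}, which use the Floer cohomology of a filling; see also \cite{MU}, \cite{UZ}, \cite{DUZ}.
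\end{remark}

\begin{remark}
We answer the question as it is posed, for selectors satisfying (i)--(iv). Our examples are not hypertight. We do not know the answer for the particular selectors that \cite{AC} constructs on hypertight manifolds, nor in dimension three.
\end{remark}

\section{The Hopf flow on a Brieskorn manifold}\label{sec:link}
Fix $m\ge2$, put $d=m+2$ and $f=z_1^d+\dots+z_d^d$, and let
\[
\Sigma=\{f=0\}\cap S^{2d-1}\subset\C^d .
\]
This is a simply connected manifold of dimension $2m+1$, see \cite{Mil}, with the contact structure $\xi=T\Sigma\cap iT\Sigma$. The \emph{Hopf loop} $\eta_t(z)=e^{2\pi it}z$ is positive, and it acts on $\xi$ by unitary maps.

The degree is chosen to equal the number of variables for the following reason. On $\{f=0\}\setminus\{0\}$ there is a holomorphic volume form $\Omega$ determined by $\d f\wedge\Omega=\d z_1\wedge\dots\wedge\d z_d$. Both $\d f$ and the right hand side are homogeneous of degree $d$, so $\Omega$ is invariant under $\eta_t$. Inserting the Euler vector field into $\Omega$, we see that \emph{the Hopf loop preserves a complex volume form on $\xi$}.

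The Milnor fibre $F$ of $f$ is a Weinstein filling of $\Sigma$. Its middle homology has a basis of vanishing cycles, which are exact Lagrangian spheres. We fix one of them, $S\subset F$.

\section{Proof of the main result}\label{sec:proof}
The argument runs as follows. We deform the Hopf loop until it is the identity on a ball, so that it extends to any connected sum $\Sigma\#Y'$. We then use the sphere $S$ to define a selector which sees the extended loop as if $Y'$ were not there. Finally we choose $Y'$ so that it excludes all negative loops.

\begin{defn}\label{defn:local}
A \emph{localized Hopf loop} is a loop $\theta$ of contactomorphisms of $\Sigma$ which is homotopic to $\eta$ and satisfies $\theta_t|_B=\id$, for all $t$, on some open ball $B$.

An \emph{extension of $F$ along $B$} is a connected Liouville domain $W$ obtained from the disjoint union of $F$ and other Liouville domains by attaching Weinstein handles, whose attaching regions meet $\Sigma$ only in a compact subset of $B$. The boundary $Y=\bd W$ contains $\Sigma\setminus B$, and we extend $\theta$ to $Y$ by the identity.
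\end{defn}

We first recall the Floer theory that we need, with coefficients in $\Z/2$; see \cite{Can}, which builds on \cite{MU}, \cite{UZ}. Let $(W,\lambda)$ be a connected Liouville domain with boundary $Y$ and completion $\widehat W$. If $\varphi\in\widetilde G$ has no discriminant point, there is a group $HF(\varphi)$. It is the Floer cohomology of any non-degenerate Hamiltonian system on $\widehat W$ which lifts $\varphi$ outside a compact set. One may use any generic family of almost complex structures that are Liouville invariant outside a compact set.

Non-negative paths induce continuation maps, and the colimit is the symplectic cohomology ring $SH(W)$. Let $I(\varphi)\subset SH(W)$ be the image of $HF(\varphi)$, so that $\varphi\le\psi$ implies $I(\varphi)\subset I(\psi)$. For small $\epsilon>0$, the subspace $I(R_\epsilon)$ contains the unit. The subspace $I(R_{-\epsilon})$ is the image of $H^*(W,\bd W)$, and so consists of nilpotent elements. For $\zeta\in SH(W)$ set
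\[
c_R(\zeta,\varphi)=\inf\{s:\zeta\in I(\varphi^{-1}R_s)\}\in\R\cup\{-\infty\}.
\]
This is monotone in $\varphi$. When the values are finite, it is proved in \cite{Can} that $\varphi^{-1}R_s$ has a discriminant point for $s=c_R(\zeta,\varphi)$, and that
\begin{equation}\label{eq:subadd}
c_R(\zeta\zeta',\varphi\psi)\le c_R(\zeta,\varphi)+c_R(\zeta',\psi).
\end{equation}

A closed connected exact Lagrangian $S\subset W$ determines a unital ring homomorphism
\[
\chi:SH(W)\to H^*(S)\to\Z/2,
\]
namely the closed-open map followed by restriction to a point $q\in S$; see \cite{Sei}. On each Floer complex, $\chi$ counts rigid solutions $u:[0,\infty)\times\R/\Z\to\widehat W$ of Floer's equation with boundary on $S$ and with $u(0,0)=q$. These counts are compatible with continuation maps. Our convention is that inputs are at $s=+\infty$ and outputs are at $s=-\infty$.

\begin{lemma}\label{lem:selector}
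If $Y$ is simply connected, then
\[
c^S_R(\varphi)=\inf\{c_R(\zeta,\varphi):\chi(\zeta)=1\}
\]
is a spectral selector.
\end{lemma}
\begin{proof}
The homomorphism $\chi$ vanishes on nilpotent elements, hence on $I(R_s)$ for $s<0$. Thus $c_R(\zeta,R_s)\ge s$ whenever $\chi(\zeta)=1$, with equality for $\zeta=1$. This proves (iv).

Property (iii) is inherited from the invariants $c_R(\zeta,-)$. Every $\varphi$ lies between $R_{-C}$ and $R_C$ for some $C$, so $c^S_R$ is finite. The set $\{\chi=1\}$ is closed under products, so \eqref{eq:subadd} gives (ii). All trajectories in $Y$ are contractible, so each number in the infimum lies in the closed set $\Spec_R(\varphi)$. This gives (i).
\end{proof}

\begin{lemma}\label{lem:local}
Let $\theta$ be a localized Hopf loop, and let $W$ be an extension of $F$ along $B$ with simply connected boundary. Then $c^S_R(\theta^{-1})<0$ for every Reeb flow $R$ on $\bd W$.
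\end{lemma}
\begin{proof}
It suffices to show that $\chi$ is non-zero on $HF(\theta R_{-\epsilon})$ for some small $\epsilon>0$.

The corresponding statement for $F$ is clear. Let $R'$ be the Reeb flow on $\bd F$. On $\Sigma$ the loop $\theta$ is homotopic to a positive loop, so $\theta R'_{-\epsilon}\ge R'_\epsilon$ for small $\epsilon$, and therefore $1\in I(\theta R'_{-\epsilon})$. We will realize a Floer complex for $\theta R'_{-\epsilon}$ on $\widehat F$ as a subcomplex of one for $\theta R_{-\epsilon}$ on $\widehat W$, compatibly with $\chi$.

\emph{The Hamiltonians.} Write $\widehat F=F\cup([1,\infty)\times\Sigma)$, with radial coordinate $r$. The Liouville flow embeds $\widehat F$ into $\widehat W$, and takes $[1,\infty)\times(\Sigma\setminus B)$ to a closed subset of the cylindrical end of $\widehat W$. The Hamiltonian $h_t$ of $\theta$ vanishes on $B$. Choose $\beta(r)$ equal to $0$ near $r\le1$ and to $1$ for $r\ge2$. Then
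\[
G_t=\beta(r)\,r\,h_t
\]
is a Hamiltonian on $\widehat F$ which extends by zero to $\widehat W$. Its flow $\Theta_t$ fixes $F$ pointwise and, on both manifolds, lifts $\theta_t$ outside a compact set. As $\theta$ is a loop, $\tau=\Theta_1$ is supported in $\{r<r_0\}\subset\widehat F$ for some $r_0>1$.

Fix $r_1>r_0$, and choose $K_0:\widehat W\to[0,\infty)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $K_0=0$ on $\{r\le r_0\}$,
\item on $\{r_0\le r\le r_1+1\}$, it is a function of $r$ with slope in $[0,1]$, and with slope $1$ near $[r_1,r_1+1]$,
\item outside $\{r\le r_1\}$ it is Morse, and near infinity it generates the lift of $R$.
\end{enumerate}
Put $K=-\epsilon K_0$. Near $r=r_1$ we have $K=b-\epsilon r$, where $b\ge\epsilon r_0$. Consequently
\begin{equation}\label{eq:negative}
K-b<0\quad\text{on }\widehat W.
\end{equation}
On $\widehat F$ we use the function which agrees with $K$ for $r\le r_1$ and equals $b-\epsilon r$ for $r\ge r_1$. Take $\epsilon$ so small that both functions have only constant $1$-periodic orbits.

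The $1$-periodic Hamiltonian $G_t+K\circ\Theta_t^{-1}$ generates the composition of $\Theta_t$ with the flow of $K$. Near infinity it lifts $\theta R_{-\epsilon}$ on $\widehat W$, and $\theta R'_{-\epsilon}$ on $\widehat F$. The substitution $u=\Theta_t(v)$ turns its Floer equation into
\[
\bd_sv+J_t(\bd_tv-X_K)=0,\qquad v(s,t+1)=\tau^{-1}(v(s,t)),
\]
where $J_{t+1}=\tau^*J_t$ and $\d\lambda(-,X_K)=\d K$. Call a generator \emph{inner} if, after this substitution, it lies in $\{r<r_1\}$. On $\widehat F$ all generators are inner. On $\widehat W$ the others are critical points of $K$.

Perturb $K$ in a compact subset of $\{r<r_1\}$ to make the inner generators non-degenerate. Choose $J_t$ generic, of contact type near $r=r_1$, and Liouville invariant near infinity. We use the same data on $\{r\le r_1\}$ for both manifolds.

\emph{Confinement.} We claim that a Floer cylinder with inner input stays in $\{r\le r_1\}$, and that the same holds for a half-cylinder with inner input and boundary on $S$. This is the integrated maximum principle of \cite[Lemma 7.2]{AS}, with one extra term.

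Let $r'<r_1$ be a regular value of $r\circ v$ close to $r_1$, and let $Z$ be the part of the domain which $v$ maps outside $\{r<r'\}$. There $\tau=\id$, so $v|_Z$ is single valued. Near $r=r'$ we have $\lambda(X_K)=K-b$. Stokes' theorem, applied to the form $v^*\lambda-(K(v)-b)\,\d t$, gives
\[
\int_Z|\bd_sv|^2\,\d s\,\d t=\int_{\bd Z}\lambda(\d v-X_K\otimes\d t)+e.
\]
Here $e=K(y)-b$ if the output $y$ is not inner, and $e=0$ otherwise. The contact type condition makes the boundary integral non-positive, exactly as in \cite{AS}. The first case is therefore impossible, by \eqref{eq:negative}. In the second case $\bd_sv=0$ on $Z$. If $Z$ were non-empty, unique continuation would make $v$ independent of $s$, and then $v$ would coincide with its inner input. Thus $Z$ is empty, which proves the claim.

The claim holds on both manifolds. Hence the inner generators span a subcomplex of the Floer complex of $\widehat W$, this subcomplex is the Floer complex of $\widehat F$, and the two counts defining $\chi$ agree on it. So $\chi$ is non-zero on $HF(\theta R_{-\epsilon})$, and $c^S_R(\theta^{-1})\le-\epsilon$.
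\end{proof}

\begin{lemma}\label{lem:noloops}
For every ball $B\subset\Sigma$, there is a Weinstein extension $W$ of $F$ along $B$ whose boundary is simply connected and has no negative loop.
\end{lemma}
\begin{proof}
We use the construction of Alves and Meiwes \cite{AM} together with a theorem of Dahinden \cite{Dah}. Let $Q^{m+1}$ be the product of a surface of genus two with a torus, so that $\pi_1(Q)$ has exponential growth. Let $L$ be a fibre of the codisc bundle $D^*Q$.

Represent a finite set of generators of $\pi_1(\bd D^*Q)=\pi_1(Q)$ by disjoint isotropic circles which avoid $\bd L$, and attach Weinstein $2$-handles along them. Join the result to $F$ by a $1$-handle with one foot in $B$ and the other away from $\bd L$. This gives an extension $W$ with simply connected boundary.

Since $m+1\ge3$, all of these handles are subcritical. By \cite{Iri}, the Viterbo transfer map on the wrapped Floer homology of $L$ is an isomorphism, and it respects products; see \cite{AM}. By \cite{AbS} we obtain isomorphisms of algebras
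\[
HW(W,L)\cong HW(D^*Q,L)\cong H_*(\Omega Q;\Z/2).
\]
The last algebra contains the group algebra of $\pi_1(Q)$. The action filtration is subadditive under products, so the dimension of the part of $HW(W,L)$ with action at most $T$ grows exponentially in $T$; see again \cite{AM}.

The main theorem of \cite{Dah} applies to a Liouville domain containing an exact Lagrangian which fills a Legendrian sphere and has this exponential growth. It states that the endpoint of every positive contact isotopy of the boundary has positive topological entropy. Reversing time in a negative loop would exhibit the identity as such an endpoint. Hence $\bd W$ has no negative loop.
\end{proof}

By these three lemmas, Theorem \ref{thm:main} holds with $\varphi=\theta^{-1}$ as soon as there is a localized Hopf loop $\theta$. The next section supplies one.

\section{Constructing a localized Hopf loop}\label{sec:construction}
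Give $\R^{2m+1}$ the form $\alpha_0=\d z+\frac12\sum(x_j\d y_j-y_j\d x_j)$. It is contracted by the flow
\[
\delta_s(x,y,z)=(e^{-s}x,e^{-s}y,e^{-2s}z),\qquad\delta_s^*\alpha_0=e^{-2s}\alpha_0 .
\]
A \emph{chart} will mean an open set contactomorphic to the whole of $\R^{2m+1}$; every point lies in one, see \cite{CKS}. We say that a loop $\theta$ is \emph{positive at $x$} if $\alpha(\bd_t\theta_t(x))>0$ for all $t$. The last clause of the following statement is needed only in \S\ref{sec:sums}.

\begin{prop}\label{prop:loop}
Let $p\in\Sigma$. There is a localized Hopf loop $\theta$ which is the identity near $p$, and which is positive at every point outside a compact subset of a chart $U$.
\end{prop}
\begin{proof}
First we find a chart containing the Hopf orbit through $p$. Take a positively transverse knot in some chart. As $\Sigma$ is simply connected, the $h$-principle for transverse curves \cite[\S14.2]{EM} joins it to the Hopf orbit through transverse curves. These can be taken embedded, since $\dim\Sigma\ge5$. The resulting isotopy extends to a contact isotopy \cite[\S2.6]{Gei}, which carries the chart to the desired chart $U$. We choose coordinates on $U$ in which $p=0$.

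Let $e_t$ be the restriction of $\eta_{-t}$ to a small ball around $p$. This is a loop of contact embeddings into $U$, based at the inclusion. We claim that it is contractible, after shrinking the ball.

Composing with Heisenberg translations, we first deform it so that $e_t(0)=0$. The maps $\delta_{-s}e_t\delta_s$ depend smoothly on $e^{-s}\in[0,1]$, since $\d e_t(0)$ preserves $\xi_0$. In the limit $s\to\infty$ we obtain the loop of linear maps
\[
(w,z)\mapsto(A_tw,\kappa_tz),\qquad w\in\R^{2m},
\]
where $A_t=\d e_t(0)|_{\xi_0}$ is conformally symplectic with factor $\kappa_t$. (The contact condition rules out a term quadratic in $w$ in the last component.)

This loop is contractible if $A_t$ has Maslov index zero. The index may be computed in any trivialization of $\xi$ over the contractible set $U$. Choose a unitary trivialization in which the invariant volume form from \S\ref{sec:link} is a positive multiple of the standard one. In it the linearized Hopf flow lies in $SU(m)$, so the index is zero. This proves the claim.

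We now have contact embeddings $e_{\sigma,t}$, for $\sigma\in[0,1]$ and $t\in\R/\Z$, such that $e_{1,t}=\eta_{-t}$, while $e_{0,t}$ and $e_{\sigma,0}$ are the inclusion. Fix a cutoff function $\varrho$ on their domain which equals $1$ near $p$. For each $t$, multiply the Hamiltonian of $\sigma\mapsto e_{\sigma,t}$ by $\varrho\circ e_{\sigma,t}^{-1}$, and integrate it to get $g_{\sigma,t}$. Then $g_{1,t}$ is a contractible loop with compact support in $U$, and it equals $\eta_{-t}$ near $p$. The loop
\[
\theta_t=\eta_t\circ g_{1,t}
\]
is homotopic to $\eta$, is the identity near $p$, and agrees with $\eta_t$ outside the support of $g$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Positive loops on connected sums}\label{sec:sums}
To prove Theorem \ref{thm:cone} we must turn a loop which is positive away from the necks into one which is positive everywhere. We first make it positive along an isotropic line through the necks. The remaining bad set lies in the basin of an attracting fixed point of $\delta_s$, and contracting it shows that its contribution stays bounded under iteration.

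The next lemma is a variant of an argument of Hedicke and Shelukhin \cite{HS}, who use the contracting flows of \cite{CM} to bound the contact Hofer norm.

\begin{lemma}\label{lem:contract}
Let $O\subset Y$ be contactomorphic to an open neighbourhood of $0\in\R^{2m+1}$ with $\delta_s(O)\subset O$ for all $s\ge0$. If a loop $\theta$ is positive at every point outside a compact set $K\subset O$, then $\theta^N$ is homotopic to a positive loop for all large $N$.
\end{lemma}
\begin{proof}
Let $\varrho:Y\to[0,1]$ equal $1$ on $K$, with compact support $K_1\subset O$. We first find a constant $C$ such that $g\ge R_{-C}$ for \emph{every} isotopy $g$ supported in $K_1$.

Write $\alpha=f\alpha_0$ on $O$, so that $\delta_s$ has Hamiltonian $-2fz$. The set $\{0\}\cup\bigcup_{s\ge0}\delta_s(K_1)$ is compact in $O$; let $\varrho'$ equal $1$ near it and have compact support in $O$. Let $\beta$ be a bounded smooth function with $\beta(z)=z$ for $|z|\le1+\max_{K_1}|z|$. The Hamiltonian
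\[
-2f\varrho'\,e^{-2s}\beta(e^{2s}z)
\]
generates an isotopy $\psi_s$ of $Y$ which equals $\delta_s$ on $K_1$. It is bounded in absolute value by $2C_0e^{-2s}$ for some $C_0$, so $\psi_s^{\pm1}\ge R_{-C_0}$ for all $s\ge0$.

Since $\delta_s^*\alpha_0=e^{-2s}\alpha_0$, the Hamiltonian of $t\mapsto\psi_sg_t\psi_s^{-1}$ tends uniformly to zero as $s\to\infty$. Taking $s$ large, depending on $g$, we get
\[
g=\psi_s^{-1}(\psi_sg\psi_s^{-1})\psi_s\ge R_{-C},\qquad C=2C_0+1.
\]

Now let $h_t$ be the Hamiltonian of $\theta$, and define $h'_t$ by
\[
h'_t\circ\theta_t=(1-\varrho)\,h_t\circ\theta_t+\varrho .
\]
It is positive and $1$-periodic, so $h'_t\ge\epsilon$ for some $\epsilon>0$. Its flow $\phi_t$ agrees with $\theta_t$ outside $K_1$, for all $t\ge0$. Hence $\phi_t^{-1}\theta_t$ is supported in $K_1$, and $\theta^N\ge R_{\epsilon N}R_{-C}$.

Suppose that $s=\epsilon N-C$ is positive. Represent $R_{-s}\theta^N$ by a non-negative isotopy $\gamma_t$ which is stationary near $t=0$ and $t=1$. Then $R_{st}\gamma_t$ is a positive loop homotopic to $\theta^N$.
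\end{proof}

\begin{lemma}\label{lem:neck}
Let $m\ge2$, and let $\mathcal N\subset Y$ be an open set contactomorphic to the standard $S^{2m+1}$ minus a non-empty finite set. If a loop $\theta$ is positive at every point outside a compact set $K\subset\mathcal N$, then $\theta^N$ is homotopic to a positive loop for all large $N$.
\end{lemma}
\begin{proof}
Contactomorphisms of the sphere act transitively on finite sets of a given size, and the sphere minus a point is $\R^{2m+1}$. So we may suppose that $\mathcal N=\R^{2m+1}\setminus P$, where $P$ is a finite subset of the ray $\rho=\{x_1\ge1\}$ in the $x_1$-axis. The set $O=\R^{2m+1}\setminus\rho$ is as in Lemma \ref{lem:contract}. It is therefore enough to deform $\theta$ until it is positive outside a compact subset of $O$.

Let $\ell$ be the $x_1$-axis minus $P$, and let $A\subset\ell$ be a compact neighbourhood of $K\cap\ell$ in $\ell$. Choose $b(x_1)\ge0$, with compact support in $\ell$ and positive on $A$. Choose $\varrho$ with compact support in $\mathcal N$, equal to $1$ near $\operatorname{supp}b\subset\ell$. For $v=v_1+iv_2$ in the unit disc, let $\mu^v$ be the time-one map of the $\alpha_0$-Hamiltonian
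\[
\epsilon\varrho\,b(x_1)(v_2x_2-v_1y_2).
\]
For small $\epsilon$, Hamilton's equations show that $\mu^v$ moves a point of $\ell$ to $x_2+iy_2=\epsilon b(x_1)v$ and leaves its other coordinates unchanged. As $v$ runs around the unit circle, this point describes a circle on whose velocity $\alpha_0$ takes the value $\pi\epsilon^2b(x_1)^2$. Thus
\[
\mu_t=(\mu^1)^{-1}\circ\mu^{\exp(2\pi it)}
\]
is a contractible loop which is non-negative at the points of $\ell$ and positive at the points of $A$. Taking $\epsilon$ small, we also have $\mu_t(\ell\setminus A)\cap K=\emptyset$ for all $t$.

The loop $\theta'_t=\theta_t\circ\mu_{jt}$ is homotopic to $\theta$, and
\[
\alpha(\bd_t\theta'_t(x))=h_t(\theta'_t(x))+j\,(\theta_t^*\alpha)(\dot\mu_{jt}(x)),
\]
where $h_t$ is the Hamiltonian of $\theta$. On $\ell\setminus A$ the first term is positive and the second is non-negative. On $A$ the second term dominates once $j$ is large. So the closed set of points at which $\theta'$ is not positive misses $\ell$. It is also contained in $K\cup\operatorname{supp}\varrho$, and is therefore a compact subset of $O$.
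\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
The class of $S$ is non-zero in $H_{m+1}(F;\Z/2)$. So some Lagrangian cocore disc $D$ of the Weinstein domain $F$ has odd intersection number with $S$. Apply Proposition \ref{prop:loop} at a point $p\notin\bd D$. This gives $\theta$, a chart $U$, and a small ball $B\subset U$ disjoint from $\bd D$ on which $\theta$ is the identity.

Let $W$ be the boundary connected sum of $k$ copies of $F$, with all handles attached inside the copies of $B$. Then $Y=\bd W$ is the connected sum of $k$ copies of $\Sigma$. Let $\theta_i$ be the copy of $\theta$ on the $i$th summand, and put $\varphi_i=\theta_i^{-1}$. Since $W$ is an extension of each copy of $F$, part (a) follows from Lemmas \ref{lem:selector} and \ref{lem:local}.

For (b), write $\theta^a=\theta_1^{a_1}\cdots\theta_k^{a_k}$. After reversing time, we have to decide when a power of $\theta^a$ is homotopic to a positive loop.

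Suppose that every $a_i$ is positive. Let $\mathcal N\subset Y$ be the complement of the $k$ copies of $\Sigma\setminus U$. It is the connected sum of $k$ copies of $U\cong S^{2m+1}\setminus\{\mathrm{pt}\}$. A connected sum of standard spheres is standard, so $\mathcal N$ is the standard sphere minus $k$ points. Represent $\theta^a$ by running $\theta_i$ at speed $a_i$ on the $i$th summand. This loop is positive outside a compact subset of $\mathcal N$, and Lemma \ref{lem:neck} applies.

Conversely, suppose that $a_i\le0$ and that $\theta^{Na}$ is homotopic to a positive loop. Let $u=(1,\dots,1)$. Replacing $N$ by a multiple, we may assume the same of $\theta^{Nu}$. Products of positive loops are positive, so $\theta^{N(a+|a_i|u)}$ is homotopic to a positive loop as well. Its $i$th exponent is zero, so it fixes pointwise the boundary of the $i$th copy $D_i$ of $D$. Hence the Legendrian $\bd D_i$ lies on a contractible positive loop of Legendrians.

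By \cite{CCD}, a Legendrian with an exact filling of non-zero wrapped Floer cohomology in a Liouville domain lies on no such loop. But $HF(S_i,D_i)$ has odd rank, where $S_i$ is the $i$th copy of $S$, and it is a unital module over $HW(W,D_i)$. Thus $HW(W,D_i)\ne0$, which is a contradiction.
\end{proof}

\begin{remark}
The loop $\theta$ is supported in the first summand, and Lemma \ref{lem:local} holds whatever the other summands are. A negative loop, on the other hand, has to move every Legendrian in $Y$, including those in the other summands. Both theorems rest on this difference.
\end{remark}

\end{document}
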